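\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\allowdisplaybreaks

\title{Mirabolic quantum Schur--Weyl duality over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
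We determine when mirabolic quantum Schur--Weyl duality holds over a commutative ring $R$ with parameter $q\in R$. The mirabolic Schur algebra $MU(n,d)$ is always the centralizer of the mirabolic Hecke algebra $MH_d$. The latter surjects onto the centralizer of the former if and only if $q$ is invertible or $d\le n$. For invertible $q$ we identify the mirabolic tensor space, with both of its actions, with a direct sum of spaces of matrices over ordinary quantum tensor spaces. The decomposition of Goyal and Rosso is the case $R=\CC(v)$. We also show that the mirabolic quantum group $MU(n)$ is a direct sum of matrix algebras over $U_v(\mathfrak{sl}_n)$, and deduce a presentation of $MU(n,d)$ for all $n$.
\end{abstract}

\maketitle

\section{Introduction}

Schur--Weyl duality relates the general linear group to the symmetric group through their actions on a tensor power. In Jimbo's quantum version \cite{J86}, the two sides are a quantized enveloping algebra and the Iwahori--Hecke algebra $H_d$. Semisimplicity is not needed for this duality: Du, Parshall and Scott \cite{DPS} proved it over every commutative ring in which the parameter is invertible. Both algebras and the tensor space can be realized by convolution of functions on pairs of flags over a finite field \cite{BLM,GL}.

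Adding a vector to the pair of flags leads to the mirabolic Hecke algebra $MH_d$, the mirabolic Schur algebra $MU(n,d)$, the mirabolic tensor space $MV_{n,d}$ and the mirabolic quantum group $MU(n)$ \cite{R14,R15,FZM}. Over $K=\CC(v)$, Goyal and Rosso classified the simple finite dimensional $MU(n)$-modules \cite{GR1}. They then proved \cite[Theorem 3.1]{GR2} that
\begin{equation}\label{eq:GR}
MV_{n,d}\cong\bigoplus_{(\lambda,1^s)\in M\Lambda_{n,d}}L_{(\lambda,1^s)}\otimes M^{(\lambda,1^s)},
\end{equation}
where $M\Lambda_{n,d}$ consists of the pairs $(\lambda,1^s)$ with $0\le s\le n$ and $\lambda$ a partition of $d-s$ with at most $n$ parts. Their argument compares weights and eigenvalues, and it depends on semisimplicity.

Several related results are known. Chen, Liu, Wan and Yu \cite{CLWY} showed that $MH_d$ is cellular, and that over a field it is a direct sum of matrix algebras over Hecke algebras; compare Paget's work on the $q$-rook monoid algebra \cite{Pa}. In \cite{New}, a Fourier transform in the vector variable is used to study $MH_d$ over $\CC$. Chen and Chen \cite{CC} found a presentation of $MU(2,d)$ over $K$. Fan, Ma and Zhang \cite{FMZ} proved a generic mirabolic Howe duality for $n\ge m\ge d$. The dualities for $MH_d$ in \cite{Wan,JL} involve other tensor spaces, and ordinary quantum groups or supergroups in place of $MU(n)$.

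In this paper we replace \eqref{eq:GR} by an explicit isomorphism that is valid over any commutative ring with $q=v^2$ invertible, and we settle the double centralizer property for all rings and all $q$. The isomorphism comes from the derivative functors for the mirabolic group \cite{BZ,Zel}, whose first step is the Fourier transform. That idea is classical, and the matrix form of $MH_d$ alone is not new. What we add is an integral construction for all flag types at once, compatible with convolution, together with its effect on the generators. The results are organized as follows.
\begin{itemize}
\item Section~\ref{sec:back} fixes notation and lists the known results that we use.
\item Section~\ref{sec:main} states the main results (Theorems~\ref{thm:main} and~\ref{thm:MU}), constructs the isomorphism and computes it on generators.
\item Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, including the failure of the duality when $q$ is not invertible and $d>n$. It also derives \eqref{eq:GR}, its analogue for Howe duality (asked for in \cite[\S1.1]{GR2}), and the structure of $MU(n,d)$ at roots of unity.
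\item Section~\ref{sec:MU} proves Theorem~\ref{thm:MU}, which gives the structure of $MU(n)$ and extends the presentation of \cite{CC} to all $n$.
\end{itemize}
We do not use the results of \cite{GR2} or the classification in \cite{GR1}.

\subsection{Future directions}
Two questions are not treated here.
\begin{itemize}
\item We do not determine the annihilator of $MV_{n,d}$ in $MH_d$ when $d>n$ and $q$ is not invertible.
\item Theorem~\ref{thm:MU} assumes that $v^4-1$ is invertible. One could look for a version for a divided power form of $MU(n)$. For the finite quotients, see Corollary~\ref{cor:gen}.
\end{itemize}

\section{Background on the mirabolic algebras}\label{sec:back}

Throughout, $R$ is a commutative ring and $K=\CC(v)$, with $q=v^2$ in $K$. We write $[n]_s$ for the set of $s$-element subsets of $\{1,\dots,n\}$, and $s_h$ for the transposition $(h,h+1)$. The notation $I>a$ means that every element of $I$ exceeds $a$. The symbol $\delta(\cdot)$ is $1$ if its argument is true and $0$ otherwise. Put $(k)_q=1+q+\dots+q^{k-1}$ and $(d)_q!=(1)_q\cdots(d)_q$.

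\subsection{Mirabolic quantum group}
Suppose that $v$ and $v-v^{-1}$ are units of $R$, and let $(c_{ij})$ be the Cartan matrix of type $A_{n-1}$. Let $U=U_v(\mathfrak{sl}_n)$ be the $R$-algebra generated by $e_i,f_i$ and commuting units $k_i$ $(1\le i<n)$, subject to the quantum Serre relations and
\[
k_ie_jk_i^{-1}=v^{c_{ij}}e_j,\qquad k_if_jk_i^{-1}=v^{-c_{ij}}f_j,\qquad [e_i,f_j]=\delta_{ij}[k_i],\qquad\text{where } [k]:=\frac{k-k^{-1}}{v-v^{-1}}.
\]
The algebra $MU(n)$ has one further generator $\ell$. It is an idempotent commuting with all $k_i$ and with $e_i,f_i$ for $i\ge2$, and it satisfies
\begin{align*}
\ell e_1\ell&=\ell e_1,& (v+v^{-1})e_1\ell e_1&=v^{-1}e_1^2\ell+v\ell e_1^2,\\
\ell f_1\ell&=f_1\ell,& (v+v^{-1})f_1\ell f_1&=v^{-1}\ell f_1^2+vf_1^2\ell.
\end{align*}
There is an anti-involution $\star$ that fixes $\ell$ and the $k_i$ and exchanges $e_i$ with $f_i$.

The $MU(n)$-module $W_s$ has basis $\{u_I\}_{I\in[n]_s}$, with
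\begin{align*}
e_hu_I&=\delta(h\notin I,\,h+1\in I)\,u_{s_hI},& f_hu_I&=\delta(h\in I,\,h+1\notin I)\,u_{s_hI},\\
k_hu_I&=v^{\delta(h\in I)-\delta(h+1\in I)}u_I,& \ell u_I&=\delta(1\notin I)\,u_I.
\end{align*}
The comodule map of \cite[\S2]{GR1} gives algebra homomorphisms $\rho_s:MU(n)\to U\otimes\End(W_s)$,
\begin{equation}\label{eq:rho}
e_h\mapsto1\otimes e_h+e_h\otimes k_h,\quad f_h\mapsto f_h\otimes1+k_h^{-1}\otimes f_h,\quad k_h\mapsto k_h\otimes k_h,\quad \ell\mapsto1\otimes\ell.
\end{equation}
(The verification of the relations given there is valid over $R$.) Over $K$ one sets $L_{(\lambda,1^s)}=L_\lambda\otimes W_s$, where $L_\lambda$ is the simple $U$-module of type $\mathbf 1$ and highest weight $\lambda$.

\subsection{Mirabolic Hecke algebra}\label{sec:hecke}
Over $K$, the algebra $MH_d$ is generated by the generators $\tau_1,\dots,\tau_{d-1}$ of $H_d$, which satisfy $\tau_h^2=(q-1)\tau_h+q$, and an idempotent $e$. Its Jucys--Murphy elements are
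\[
\LL_i=q^{1-i}\tau_{i-1}\cdots\tau_1e\tau_1\cdots\tau_{i-1}.
\]
By \cite[Theorem 4.12 and Corollary 6.3]{R14}, its simple modules $M^{(\lambda,1^s)}$ are indexed by the bipartitions $(\lambda,1^s)$ of $d$, and each has a basis indexed by the standard bitableaux of its shape. On a basis vector, $\LL_i$ acts by $0$ if $i$ lies in the second tableau, and by $q^c$ if $i$ lies in a box of content $c$ of the first. We use right modules. The module $M^{(\lambda,\emptyset)}$ is the simple $H_d$-module $M^\lambda$ with $e$ acting by $1$.

\subsection{Convolution}\label{sec:conv}
Let $\Lambda(n,d)$ be the set of $\mu\in\ZZ_{\ge0}^n$ with sum $d$. Let $\eps_i$ be the standard basis vectors, and put $\eps_I=\sum_{i\in I}\eps_i$. For the moment let $q$ be a prime power and $\VV=\FF_q^d$. A flag of type $\mu$ is a chain $0=F_0\subseteq\dots\subseteq F_n=\VV$ with $\dim F_i/F_{i-1}=\mu_i$.

For $\mu\in\Lambda(n,d)$ and $\nu\in\Lambda(m,d)$, let $M(\mu,\nu)$ consist of the $\GL(\VV)$-invariant functions of $(F,F',u)$, where $F,F'$ have types $\mu,\nu$ and $u\in\VV$. The product is
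\[
(\alpha\beta)(F,F',u)=\sum_{F'',u'}\alpha(F,F'',u')\,\beta(F'',F',u-u').
\]
Let $S(\mu,\nu)$ consist of the invariant functions of $(F,F')$, viewed inside $M(\mu,\nu)$ as functions supported at $u=0$. Both spaces are taken to be zero if $\mu$ or $\nu$ has a negative entry.

The orbit of $(F,F')$ is labelled by a matrix $A=(a_{ij})$. There is a decomposition $\VV=\bigoplus\VV_{ij}$ with $\dim\VV_{ij}=a_{ij}$, $F_a=\bigoplus_{i\le a}\VV_{ij}$ and $F'_b=\bigoplus_{j\le b}\VV_{ij}$. Give $\{(i,j):a_{ij}>0\}$ the product order. For an order ideal $X$ of this poset, put
\[
\VV_X=\bigoplus_{(i,j)\in X}\VV_{ij}=\sum_{(i,j)\in X}F_i\cap F'_j,\qquad a(X)=\dim\VV_X.
\]
By \cite{MWZ}, the orbit of $(F,F',u)$ is determined by $A$ and the least $X$ with $u\in\VV_X$. (The maximal elements of $X$ are the usual decorations.) Dually, the orbit of $(F,F',\xi)$ with $\xi\in\VV^*$ is determined by $A$ and the greatest $X$ with $\xi(\VV_X)=0$. Hence the functions
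\[
b_{A,X}=\delta\big((F,F')\text{ has label }A,\ u\in\VV_X\big),\qquad b^\perp_{A,X}=\delta\big((F,F')\text{ has label }A,\ \xi(\VV_X)=0\big)
\]
form bases of the two spaces of invariant functions. They are related to the orbit bases by unitriangular integer matrices independent of $q$.

The structure constants in the orbit basis are values of polynomials in $\ZZ[\bq]$; see \cite{R14,R15,FZM}, or the end of \S\ref{sec:matrix}. So $M(\mu,\nu)$ and $S(\mu,\nu)$ are defined as free modules over $\ZZ[\bq]$, and then over any $R$ with a chosen element $q\in R$. Identities between them can be checked over finite fields. With $\omega=(1^d)$ and $\mu,\nu$ ranging over $\Lambda(n,d)$, put
\[
MU(n,d)=\bigoplus_{\mu,\nu}M(\mu,\nu),\qquad MV_{n,d}=\bigoplus_\mu M(\mu,\omega),\qquad MH_d=M(\omega,\omega).
\]
The same formulae with $S$ in place of $M$ define the $q$-Schur algebra $U(n,d)$, the tensor space $V_{n,d}$ and $H_d$. The Howe bimodule is $MV_{n|m,d}=\bigoplus M(\mu,\nu)$, summed over $\mu\in\Lambda(n,d)$ and $\nu\in\Lambda(m,d)$.

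Let $1_\mu$ be the identity of $S(\mu,\mu)$. Let $\sE_h^{(r)}$ (resp.\ $\sF_h^{(r)}$) be the indicator function of the pairs with $F_a=F'_a$ for $a\ne h$ and with $F_h\supseteq F_h'$ (resp.\ $F_h\subseteq F'_h$) of codimension $r$. We omit the superscript when $r=1$. When $q$ is invertible we have the idempotents
\[
\ell_a=q^{-\dim F_a}\,\delta(F=F',\ u\in F_a),
\]
with $\ell_0=1$. If $q=v^2$, the generators of $MU(n)$ act through the elements
\begin{equation}\label{eq:gens}
e_h1_\nu=v^{-\nu_h}\sE_h1_\nu,\qquad f_h1_\nu=v^{-\nu_{h+1}}\sF_h1_\nu,\qquad k_h1_\nu=v^{\nu_h-\nu_{h+1}}1_\nu,\qquad \ell=\ell_1
\end{equation}
of $MU(n,d)$. In $MH_d$ we have $e=\ell_1$ and $1+\tau_h=\sF_h\sE_h1_\omega$.

\subsection{The ordinary duality}\label{sec:classical}
For $d>n$, let $w_0$ be the longest element of $\mathcal S_{n+1}\subseteq\mathcal S_d$, and put
\[
Y=\sum_{w\in\mathcal S_{n+1}}(-q)^{\mathrm{len}(w_0)-\mathrm{len}(w)}\tau_w\in H_d,
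\]
so that $\tau_hY=-Y$ for $h\le n$. We use the following facts, in which $q\in R$ is invertible.
\begin{enumerate}
\item[(C1)] $U(n,d)=\End_{H_d}(V_{n,d})$ \cite{DJ}, and $U(n,d)$ is generated by the $1_\mu$, $\sE_h^{(r)}$, $\sF_h^{(r)}$ \cite{BLM}.
\item[(C2)] $H_d$ surjects onto $\End_{U(n,d)}(V_{n,d})$ \cite[Theorem 6.3]{DPS}. The kernel is zero if $d\le n$, and is the ideal generated by $Y$ if $d>n$ \cite{Ha}.
\item[(C3)] Over a field, $U(n,d)$ is quasi-hereditary, with simple modules indexed by the partitions $\lambda$ of $d$ with at most $n$ parts \cite{PW}. If $(d)_q!\neq0$ it is split semisimple. Over $K$ we have $V_{n,d}=\bigoplus_\lambda L_\lambda\otimes M^\lambda$ \cite{J86}.
\end{enumerate}

\section{Mirabolic quantum Schur--Weyl duality over a commutative ring}\label{sec:main}

\subsection{Main theorems}

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring, $q\in R$ and $n,d\ge1$.
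\begin{enumerate}
\item If $q$ is invertible, there are explicit isomorphisms
\begin{gather*}
MU(n,d)\cong\bigoplus_{s=0}^{\min(n,d)}\Mat_{[n]_s}\big(U(n,d-s)\big),\qquad MH_d\cong\bigoplus_{s=0}^d\Mat_{[d]_s}(H_{d-s}),\\
MV_{n,d}\cong\bigoplus_{s=0}^{\min(n,d)}\Mat_{[n]_s\times[d]_s}(V_{n,d-s}),
\end{gather*}
under which the products and both actions become matrix multiplication.
\item For every $q$, the map $MU(n,d)\to\End_{MH_d}(MV_{n,d})$ is an isomorphism.
\item $MH_d$ surjects onto $\End_{MU(n,d)}(MV_{n,d})$ if and only if $q$ is invertible or $d\le n$.
\item If $d\le n$, then $MH_d$ acts faithfully. If $d>n$ and $q$ is invertible, the annihilator of $MV_{n,d}$ is generated as an ideal by $\ell_{n+1}Y$ and $\prod_{i=1}^{n+1}(1-\LL_i)$.
\end{enumerate}
\end{theorem}

Over $K$, the annihilator in (4) is described in \cite[Remark 3.2]{GR2}. The next theorem treats the other side of the duality. For a Laurent polynomial $P$ in $k_1,\dots,k_{n-1}$, let $P(\mu)$ be its value at $k_h=v^{\mu_h-\mu_{h+1}}$.

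\begin{theorem}\label{thm:MU}
\begin{enumerate}
\item If $v$ and $v^4-1$ are invertible in $R$, then $\rho=(\rho_s)_s$ is an isomorphism
\[
MU(n)\xrightarrow{\ \sim\ }\bigoplus_{s=0}^nU_v(\mathfrak{sl}_n)\otimes\End(W_s).
\]
\item Over $K$, the kernel of $MU(n)\to MU(n,d)$ is generated by the elements $P$ with $P(\mu)=0$ for all $\mu\in\Lambda(n,d)$, together with the elements $(1-\ell)P$ with $P(\mu)=0$ for all $\mu\in\Lambda(n,d)$ such that $\mu_1>0$.
\end{enumerate}
\end{theorem}

By (1), an $MU(n)$-module of any dimension is a direct sum $\bigoplus_sN_s\otimes W_s$ for $U$-modules $N_s$ that are unique up to isomorphism. This contains the classification and semisimplicity theorems of \cite{GR1}. Part (2) is the analogue of the presentation of $U(n,d)$ in \cite{DG}, and for $n=2$ it is the main theorem of \cite{CC}.

\begin{corollary}\label{cor:field}
Let $R$ be a field and $q\ne0$.
\begin{enumerate}
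\item $MU(n,d)$ is quasi-hereditary, with simple modules indexed by $M\Lambda_{n,d}$. Its decomposition matrix is the direct sum of those of $U(n,d-s)$ for $0\le s\le\min(n,d)$.
\item $MU(n,d)$ is semisimple if and only if $n=1$ or $(d)_q!\ne0$.
\item Over $K$, the decomposition \eqref{eq:GR} holds. Moreover, for all $n,m,d$,
\[
MV_{n|m,d}\cong\bigoplus_{(\lambda,1^s)\in M\Lambda_{\min(n,m),d}}L^{(n)}_{(\lambda,1^s)}\otimes\big(L^{(m)}_{(\lambda,1^s)}\big)^*
\]
as an $(MU(n),MU(m))$-bimodule, where the superscript indicates the algebra.
\end{enumerate}
\end{corollary}

\subsection{Reduction to matrices}\label{sec:matrix}

\begin{proposition}\label{prop:D}
Let $q\in R$ be invertible. For $\mu\in\Lambda(n,d)$ and $\nu\in\Lambda(m,d)$ there are $R$-linear isomorphisms
\[
D:M(\mu,\nu)\longrightarrow\bigoplus_{s\ge0}\ \bigoplus_{I\in[n]_s,\,J\in[m]_s}S(\mu-\eps_I,\nu-\eps_J)
\]
such that $D(\alpha\beta)_{I,J}=\sum_{I'}D(\alpha)_{I,I'}D(\beta)_{I',J}$ and $D(\ell_a)_{I,J}=\delta_{I,J}\,\delta(I>a)$.
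\end{proposition}

We construct $D$ for a prime power $q$, with coefficients in $\ZZ[q^{-1}]$, and keep track of the dependence on $q$. Call a family of linear maps, one for each prime power, \emph{uniform} if its matrices in the bases $b_{A,X}$ are the specializations of one invertible matrix over $\ZZ[\bq^{\pm1}]$.

Fix a nontrivial additive character $\chi$ of $\FF_q$, and put $\hat\alpha(F,F',\xi)=\sum_u\alpha(F,F',u)\chi(\xi(u))$. Then
\begin{equation}\label{eq:fourier}
\widehat{\alpha\beta}(F,F',\xi)=\sum_{F''}\hat\alpha(F,F'',\xi)\,\hat\beta(F'',F',\xi),\qquad \hat b_{A,X}=q^{a(X)}b^\perp_{A,X}.
\end{equation}
Let $M(\mu,\nu)^{a,b}=\ell_aM(\mu,\nu)\ell_b$. It consists of the functions invariant under translating $u$ by $F_a+F'_b$. Equivalently, it consists of those $\alpha$ for which $\hat\alpha$ vanishes unless $\xi(F_a+F'_b)=0$. We have $F_a+F_b'=\VV_{X_{a,b}}$, where $X_{a,b}$ is the ideal of all $(i,j)$ with $i\le a$ or $j\le b$. So $M(\mu,\nu)^{a,b}$ has the basis $\{b_{A,X}:X\supseteq X_{a,b}\}$.

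Let $d\ge1$. Fix a nonzero covector $\xi_0$, and put $\bar\VV=\ker\xi_0$. Given a flag $\bar F$ of type $\mu-\eps_i$ in $\bar\VV$ and a vector $w$ with $\xi_0(w)=1$, let $[\bar F,w]_i$ be the flag $F$ with
\[
F_a=\bar F_a\quad(a<i),\qquad F_a=\bar F_a\oplus\FF_qw\quad(a\ge i).
\]
Every flag $F$ of type $\mu$ arises in this way. The index $i$ is the first with $F_i\not\subseteq\bar\VV$, we have $\bar F=F\cap\bar\VV$, and $w$ is unique modulo $\bar F_i$. Define
\begin{equation}\label{eq:Theta}
\begin{aligned}
\Theta(\alpha)_0(F,F')&=\hat\alpha(F,F',0),\\
\Theta(\alpha)_{ij}(\bar F,\bar F',w-w')&=q^{-\dim\bar F'_j}\,\hat\alpha\big([\bar F,w]_i,[\bar F',w']_j,\xi_0\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:Theta}
For all $a,b\ge 0$, the map $\Theta$ restricts to a uniform isomorphism
\[
M(\mu,\nu)^{a,b}\longrightarrow S(\mu,\nu)\oplus\bigoplus_{i>a,\ j>b}M(\mu-\eps_i,\nu-\eps_j)^{i,j}.
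\]
Moreover $\Theta(\alpha\beta)_0=\Theta(\alpha)_0\Theta(\beta)_0$ and $\Theta(\alpha\beta)_{ij}=\sum_k\Theta(\alpha)_{ik}\Theta(\beta)_{kj}$.
\end{lemma}

\begin{proof}
The group $\GL(\VV)$ is transitive on nonzero covectors, and the stabilizer of $\xi_0$ is the full affine group $\GL(\bar\VV)\ltimes\bar\VV$ of the hyperplane $\xi_0^{-1}(1)$. It follows that
\[
\big([\bar F,w]_i,[\bar F',w']_j,\xi_0\big)\longmapsto\big(i,\,j,\,\bar F,\,\bar F',\ w-w'\bmod\bar F_i+\bar F'_j\big)
\]
induces a bijection from $\GL(\VV)$-orbits with $\xi\ne0$ to $\GL(\bar\VV)$-orbits. The condition $\xi_0(F_a+F'_b)=0$ says that $i>a$ and $j>b$. Together with \eqref{eq:fourier}, this shows that $\Theta$ is well defined and bijective.

An orbit on the right is labelled by $i$, $j$, a matrix $\bar A$, and the least ideal $\bar X\supseteq X_{i,j}$ with $w-w'\in\bar\VV_{\bar X}$. For any $k,l$ we have
\begin{gather*}
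\xi_0(F_k\cap F'_l)\ne0\iff k\ge i,\ l\ge j,\ w-w'\in\bar F_k+\bar F'_l\iff k\ge i,\ l\ge j,\ \bar X\subseteq X_{k,l},\\
\dim F_k\cap F'_l=\dim\bar F_k\cap\bar F'_l+\delta\big(\xi_0(F_k\cap F'_l)\ne0\big).
\end{gather*}
These data determine the label of $(F,F',\xi_0)$, so the bijection of labels does not depend on $q$. The matrix of $\Theta$ is therefore a product of diagonal matrices of powers of $q$, unitriangular integer matrices and a permutation matrix, with all exponents and integer entries independent of $q$. This proves uniformity.

The formula for $\Theta(\alpha\beta)_0$ is \eqref{eq:fourier} at $\xi=0$. At $\xi=\xi_0$, write the sum over $F''$ in \eqref{eq:fourier} as $\sum_k\sum_{\bar F'',w''}q^{-\dim\bar F''_k}$. Since $w-w'=(w-w'')+(w''-w')$, this gives the second formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
For $d=0$ let $D$ be the identity. For $d\ge1$ define recursively
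\begin{equation}\label{eq:rec}
D(\alpha)_{\emptyset,\emptyset}=\Theta(\alpha)_0,\qquad D(\alpha)_{I,J}=D\big(\Theta(\alpha)_{ij}\big)_{I\setminus\{i\},\,J\setminus\{j\}}\quad(i=\min I,\ j=\min J).
\end{equation}
By Lemma~\ref{lem:Theta} and induction on $d$, the map $D$ is a uniform isomorphism from $M(\mu,\nu)^{a,b}$ onto the sum of the components with $I>a$ and $J>b$. In particular $D(\Theta(\alpha)_{ik})_{I'',J''}$ vanishes unless $J''>k$. Pairs $(k,J'')$ with $J''>k$ correspond bijectively to nonempty sets $\{k\}\cup J''$, so multiplicativity also follows by induction.

Next, $\hat\ell_a=\delta(F=F',\,\xi(F_a)=0)$. Hence $\Theta(\ell_a)_0=1$ and $\Theta(\ell_a)_{ij}=\delta_{ij}\,\delta(i>a)\,\ell_i$, which gives the formula for $D(\ell_a)$.

By uniformity, $D$ comes from an isomorphism over $\ZZ[\bq^{\pm1}]$. The asserted identities hold there because they hold at all prime powers. Now extend scalars to $R$.
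\end{proof}

Since the structure constants of the spaces $S(\mu,\nu)$ lie in $\ZZ[\bq]$, this argument shows that those of $M(\mu,\nu)$ lie in $\ZZ[\bq^{\pm1}]$. They take integer values at all primes, so they lie in $\ZZ[\bq]$.

\subsection{Explicit formulae for the generators}
In this subsection $q$ is invertible.

\begin{proposition}\label{prop:EF}
For $r\ge1$, the only entries of $D(\sE_h^{(r)})$ and $D(\sF_h^{(r)}1_\nu)$ that can be nonzero are
\begin{align*}
D(\sE_h^{(r)})_{J,J}&=q^{r\delta(h\in J)}\sE_h^{(r)},&D(\sE_h^{(r)})_{s_hJ,J}&=\sE_h^{(r-1)}&&(h\notin J,\ h+1\in J),\\
D(\sF_h^{(r)}1_\nu)_{J,J}&=\sF_h^{(r)}1_{\nu-\eps_J},&D(\sF_h^{(r)}1_\nu)_{s_hJ,J}&=q^{\nu_{h+1}}\sF_h^{(r-1)}1_{\nu-\eps_J}&&(h\in J,\ h+1\notin J).
\end{align*}
\end{proposition}

\begin{proof}
An element of $S(\mu,\nu)$ has Fourier transform independent of $\xi$, and this gives the entries with $J=\emptyset$. Let $F=[\bar F,w]_i$ and $F'=[\bar F',w']_j$. The pair $(F,F')$ lies in the support of $\sE_h^{(r)}$ in exactly two cases:
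\begin{itemize}
\item $i=j$, the pair $(\bar F,\bar F')$ lies in the support of $\sE_h^{(r)}$, and $w-w'\in\bar F_i$;
\item $(i,j)=(h,h+1)$, the pair $(\bar F,\bar F')$ lies in the support of $\sE_h^{(r-1)}$, and $w-w'\in\bar F'_{h+1}$.
\end{itemize}
For $\sF_h^{(r)}$, exchange the roles of the two flags. By \eqref{eq:Theta}, the remaining components of $\Theta$ are zero except for
\begin{align*}
\Theta(\sE_h^{(r)})_{ii}&=q^{r\delta_{ih}}\ell_i\sE_h^{(r)},&\Theta(\sE_h^{(r)})_{h,h+1}&=\sE_h^{(r-1)}\ell_{h+1},\\
\Theta(\sF_h^{(r)}1_\nu)_{ii}&=\sF_h^{(r)}\ell_i1_{\nu-\eps_i},&\Theta(\sF_h^{(r)}1_\nu)_{h+1,h}&=q^{\nu_{h+1}}\ell_{h+1}\sF_h^{(r-1)}1_{\nu-\eps_h}.
\end{align*}
Now use \eqref{eq:rec} and induction on $d$. The idempotents $\ell_i$ and $\ell_{h+1}$ act as the identity on the entries that occur. If $i=j<h$, the claim passes directly to $I\setminus\{i\}$ and $J\setminus\{j\}$. In all other cases above, neither of these smaller sets contains $h$, so only a diagonal entry contributes, and it carries no further power of $q$.
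\end{proof}

\begin{corollary}\label{cor:rho}
Suppose $q=v^2$. After conjugation by a diagonal matrix of powers of $v$, the images under $D$ of $e_h,f_h,k_h,\ell$ in $U(n,d-s)\otimes\End(W_s)$ are given by \eqref{eq:rho}.
\end{corollary}

\begin{proof}
Write $\kappa=\nu-\eps_J$ for the column type of an entry. By \eqref{eq:gens} and Proposition~\ref{prop:EF}, the diagonal entries of $D(e_h)$ and $D(f_h)$ are $v^{\delta(h\in J)}e_h$ and $v^{-\delta(h+1\in J)}f_h$. Their off-diagonal entries are $v^{-\kappa_h}$ and $v^{\kappa_{h+1}}$, respectively. Put
\[
g(\kappa,J)=v^{-\sum_{j\in J}(\kappa_1+\dots+\kappa_{j-1})},
\]
and multiply the $(I,J)$ entry of type $(\kappa',\kappa)$ by $g(\kappa',I)/g(\kappa,J)$. For $e_h$, this multiplies the diagonal entries by $v^{-\delta(h+1\in J)}$ and the others by $v^{\kappa_h}$. For $f_h$ the factors are the inverses of these. We obtain $e_h\otimes k_h+1\otimes e_h$ and $f_h\otimes1+k_h^{-1}\otimes f_h$. The formulae for $k_h$ and $\ell$ are immediate.
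\end{proof}

\begin{corollary}\label{cor:gen}
The algebra $MU(n,d)$ is generated by $\ell_1$ and the elements $1_\mu$, $\sE_h^{(r)}$, $\sF_h^{(r)}$.
\end{corollary}

\begin{proof}
Let $B$ be the image under $D$ of the subalgebra that they generate. Let $\pi_h$ be the diagonal projection onto the sets containing $h$, so that $\pi_1=1-D(\ell_1)\in B$. Suppose $\pi_h\in B$. The elements
\[
\pi_hD(\sE_h)(1-\pi_h),\qquad \sum_\nu q^{-\nu_{h+1}}(1-\pi_h)D(\sF_h1_\nu)\pi_h
\]
of $B$ are the matrices of $e_h$ and $f_h$ on $\bigoplus_sW_s$. Their commutator is $\pi_h-\pi_{h+1}$, so $\pi_{h+1}\in B$. Thus $B$ contains all matrix units. By Proposition~\ref{prop:EF}, the diagonal entries of the given generators include the generators of each $U(n,d-s)$ listed in (C1), up to powers of $q$.
\end{proof}

For $I,J\in[d]_s$, deleting repeated steps of flags identifies $S(\omega-\eps_I,\omega-\eps_J)$ with $H_{d-s}$. Let $N_s$ be the free left $H_{d-s}$-module of row vectors, with basis $\{x_J\}_{J\in[d]_s}$. The algebra $MH_d$ acts on it from the right through $D$.

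\begin{corollary}\label{cor:tau}
We have $x_Je=\delta(1\notin J)\,x_J$ and
\[
x_J\tau_h=\begin{cases}\tau_{h-\#\{j\in J\,:\,j<h\}}\,x_J& h,h+1\notin J,\\ -x_J& h,h+1\in J,\\ (q-1)x_J+x_{s_hJ}& h\in J,\ h+1\notin J,\\ q\,x_{s_hJ}& h\notin J,\ h+1\in J.\end{cases}
\]
The element $P_t=\prod_{i=1}^t(1-\LL_i)$ acts as the projection onto the $x_J$ with $J\supseteq\{1,\dots,t\}$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:EF} to $1+\tau_h=\sF_h\sE_h1_\omega$. The middle type has entry $0$ in position $h+1$, so only middle indices not containing $h+1$ contribute. If $h,h+1\notin J$ we get the corresponding element $1+\tau$ of $H_{d-s}$, and if $h,h+1\in J$ we get $0$. On the ordered pair $(J,s_hJ)$ with $h\in J$ and $h+1\notin J$ we get
\[
\begin{pmatrix}1\\1\end{pmatrix}\begin{pmatrix}q&1\end{pmatrix}=\begin{pmatrix}q&1\\q&1\end{pmatrix}.
\]
This proves the formula for $\tau_h$.

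Now let $J\supseteq\{1,\dots,t\}$. If $t+1\in J$, then $x_J\tau_t\cdots\tau_1e=0$. Otherwise $x_J\tau_t\cdots\tau_1e=x_{J^*}$ with $J^*=(J\cup\{t+1\})\setminus\{1\}$, and $x_{J^*}\tau_1\cdots\tau_t=q^tx_J$. So
\begin{equation}\label{eq:JM}
x_J\LL_{t+1}=\delta(t+1\notin J)\,x_J,
\end{equation}
and the last assertion follows by induction on $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The case of invertible $q$}\label{sec:inv}
Fix $I\in[n]_s$. As $\mu$ ranges over $\Lambda(n,d)$, those $\mu-\eps_I$ with no negative entry range over $\Lambda(n,d-s)$. So (1) is obtained by summing Proposition~\ref{prop:D} over all types.

By (1), the two centralizers are
\[
\bigoplus_{s\le\min(n,d)}\Mat_{[n]_s}\big(\End_{H_{d-s}}V_{n,d-s}\big)\quad\text{and}\quad\bigoplus_{s\le\min(n,d)}\Mat_{[d]_s}\big(\End_{U(n,d-s)}V_{n,d-s}\big),
\]
where the second acts on the right. Thus (C1) gives (2), and (C2) gives the surjectivity in (3).

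Let $d>n$. By (C2), the annihilator is the sum of the whole blocks with $s>n$ and of the ideals $\Mat_{[d]_s}(H_{d-s}YH_{d-s})$ with $d-s>n$. By Corollary~\ref{cor:tau}, $P_{n+1}$ generates exactly the blocks with $s>n$. The matrix $D(\ell_{n+1}Y)$ is diagonal, with entry $Y$ at each $J>n+1$ and $0$ elsewhere. Such a set $J\in[d]_s$ exists exactly when $d-s>n$. This proves (4) for $d>n$.

\subsection{The positive statements for arbitrary $q$}
Suppose $d\le n$, and put $\omega'=(1^d,0^{n-d})$. Then $MV_{n,d}=MU(n,d)1_{\omega'}$ and $MH_d=1_{\omega'}MU(n,d)1_{\omega'}$. So $MH_d$ is the full centralizer and acts faithfully. This proves (3) and (4) for $d\le n$.

We turn to (2). The centralizer is the kernel of a map between free $R$-modules of finite rank, so its formation commutes with localization. Since $(d)_q!\equiv1\pmod q$, the elements $q$ and $(d)_q!$ generate the unit ideal. By \S\ref{sec:inv}, we may therefore assume that $(d)_q!$ is invertible.

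Let $\gamma_\nu\in S(\nu,\omega)$ be the indicator function of the pairs in which the complete flag refines the partial one, and let $\gamma_\nu^{t}\in S(\omega,\nu)$ be its transpose. Then $\gamma_\nu\gamma_\nu^t=z_\nu1_\nu$, where $z_\nu=\prod_i(\nu_i)_q!$ divides $(d)_q!$. The natural map
\[
M(\mu,\nu)\to\Hom_{MH_d}\big(M(\nu,\omega),M(\mu,\omega)\big)
\]
has inverse $T\mapsto z_\nu^{-1}T(\gamma_\nu)\gamma_\nu^t$. Indeed, for $\gamma\in M(\nu,\omega)$ we have $\gamma_\nu^t\gamma\in MH_d$, so $T(\gamma_\nu)\gamma_\nu^t\gamma=T(\gamma_\nu\gamma_\nu^t\gamma)=z_\nu T(\gamma)$. The other composite is clearly the identity. This proves (2).

\subsection{Failure of surjectivity}
Let $d>n$. We construct, over $\ZZ[\bq]$, an endomorphism $\theta$ commuting with $MU(n,d)$ and a linear functional $\Phi$ that separates $\theta$ from $MH_d$ modulo $\bq$. A polynomial in $\ZZ[\bq]$ is divisible by $\bq$ if its value at every prime $p$ is divisible by $p$. So divisibility can be checked by counting over $\FF_p$.

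Let $\zeta\in MH_d$ be the product of $Y$ with the function $\delta(F=F',\,u\in F_n)$. For $\gamma\in MV_{n,d}$ we have
\begin{equation}\label{eq:zeta}
(\gamma\zeta)(G,F',u)=\sum_FY(F,F')\sum_{u'\in u+F'_n}\gamma(G,F,u').
\end{equation}

\begin{lemma}\label{lem:div}
Over $\ZZ[\bq]$ we have $MV_{n,d}\,\zeta\subseteq\bq\,MV_{n,d}$.
\end{lemma}

\begin{proof}
Work over $\FF_p$. Choose a basis $z_1,\dots,z_d$ such that $F'_j=\langle z_1,\dots,z_j\rangle$ and each $G_a$ is spanned by basis vectors. Since $G$ has $n$ steps, there are $j<j'\le n+1$ such that each $G_a$ contains both or neither of $z_j,z_{j'}$. The transvection $g:z_{j'}\mapsto z_{j'}+z_j$ has order $p$ and stabilizes $G$, $F'$ and $u+F'_n$. So the inner sum in \eqref{eq:zeta} is unchanged when $F$ is replaced by $gF$.

Modulo $p$, $Y$ is the indicator function of relative position $w_0$. No flag $F$ in position $w_0$ to $F'$ is fixed by $g$, because an element fixing both flags is diagonalizable on $F'_{n+1}$. Hence \eqref{eq:zeta} is divisible by $p$.
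\end{proof}

Define $\theta$ by $\gamma\theta=\bq^{-1}\gamma\zeta$. It is an endomorphism of the free $\ZZ[\bq]$-module $MV_{n,d}$, and it commutes with $MU(n,d)$.

Now fix a basis $z_1,\dots,z_d$ of $\VV$, and let $F'$ be its standard flag. Let $F^0$ be the complete flag of the ordered basis
\[
z_n,\ z_{n+1},\ z_{n-1},\ z_{n-2},\ \dots,\ z_1,\ z_{n+2},\ \dots,\ z_d.
\]
Let $G$ be the $n$-step flag with $G_a=F^0_{a+1}$ for $1\le a<n$ and $G_n=\VV$, and let $\mu$ be its type. Define $\gamma_0,\gamma_1\in M(\mu,\omega)$ as follows. Both are indicator functions of triples in which the complete flag $F$ refines the partial flag, with the further condition $u=0$ for $\gamma_0$ and $u\in F_1$ for $\gamma_1$. For a linear endomorphism $T$ of $MV_{n,d}$, written on the right, put
\[
\Phi(T)=(\gamma_1T)(G,F',0)-(\gamma_0T)(G,F',0)+(\gamma_0T)(G,F',z_n).
\]
The labels of these triples do not depend on the finite field. So $\Phi$ is a signed sum of three matrix coefficients in the orbit basis, and is defined over $\ZZ[\bq]$.

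\begin{lemma}\label{lem:Phi}
We have $\Phi(x)\in\bq\ZZ[\bq]$ for every $x\in MH_d$, whereas $\Phi(\theta)=1-\bq$.
\end{lemma}

\begin{proof}
Work over $\FF_p$. Let $\Gamma$ be the $p$-group of unipotent elements stabilizing $G$ and $F'$. It fixes $z_n$, since $G_1\cap F'_n=\langle z_n\rangle$. On each $G_a/G_{a-1}$ it induces the full unitriangular group for the basis vectors taken in increasing order. So $F^0$ is the only $\Gamma$-fixed complete flag refining $G$. Counting $\Gamma$-orbits gives, modulo $p$,
\begin{align*}
(\gamma_1x)(G,F',0)&=\sum_{F\text{ refines }G}\ \sum_{u\in F_1}x(F,F',u)\equiv\sum_{u\in\langle z_n\rangle}x(F^0,F',u),\\
(\gamma_0x)(G,F',u)&=\sum_{F\text{ refines }G}x(F,F',u)\equiv x(F^0,F',u)\qquad(u\in\langle z_n\rangle).
\end{align*}
By invariance under scalars, the last sum in the first line equals $x(F^0,F',0)+(p-1)x(F^0,F',z_n)$. Hence $\Phi(x)\equiv0\pmod p$.

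Next, $\gamma_0\tau_1=\bq\gamma_0$ and $\tau_1Y=-Y$. Thus $\gamma_0Y=0$, and so $\gamma_0\theta=0$. By \eqref{eq:zeta},
\[
(\gamma_1\zeta)(G,F',0)=\sum_{F\text{ refines }G}Y(F,F')\,\#(F_1\cap F'_n).
\]
In a nonzero term we have $F_j=F^0_j$ for all $j\ge2$, and $F_1$ is any line in $\langle z_n,z_{n+1}\rangle$. The $p$ lines other than $\langle z_n\rangle$ give relative position $w_0$ and contribute $1$ each. The line $\langle z_n\rangle$ gives a position of length $\mathrm{len}(w_0)-1$ and contributes $(-p)\cdot p$. The total is $p-p^2$, so $\Phi(\theta)=1-\bq$.
\end{proof}

Suppose that $q\in R$ lies in a maximal ideal $\mathfrak m$. Over $R$, the endomorphism $\theta$ commutes with $MU(n,d)$, and $\Phi(\theta)=1-q\notin\mathfrak m$. On the other hand $\Phi(MH_d)\subseteq qR\subseteq\mathfrak m$. So $\theta$ is not in the image of $MH_d$. This completes the proof of Theorem~\ref{thm:main}.\qed

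\subsection{Proof of Corollary~\ref{cor:field}}
Part (1) and the sufficiency in (2) follow from Theorem~\ref{thm:main}(1) and (C3), since $U(1,r)=R$.

Conversely, let $n\ge2$ and suppose that $MU(n,d)$ is semisimple. Then $U(n,r)$ is semisimple for $r=d$ and $r=d-1$. Put $\mu=(r,0,\dots,0)$ and $\nu=(k,r-k,0,\dots,0)$. The spaces $S(\mu,\nu)$ and $S(\nu,\mu)$ are lines, and the product of their basis elements is $\binom rk_q1_\mu$. This product is nonzero, since otherwise $S(\mu,\nu)$ would generate a nilpotent ideal. In particular $(d)_q\ne0$. The identity $(k)_q\binom dk_q=(d)_q\binom{d-1}{k-1}_q$ now gives $(k)_q\ne0$ for $1\le k\le d$.

For (3), Theorem~\ref{thm:main}(1), Corollary~\ref{cor:rho} and (C3) give
\[
MV_{n,d}\cong\bigoplus_{(\lambda,1^s)\in M\Lambda_{n,d}}(L_\lambda\otimes W_s)\otimes\big(M^\lambda\otimes_{H_{d-s}}N_s\big).
\]
The last factor is simple, so it is $M^{(\lambda',1^{s'})}$ for some bipartition of $d$. We identify it by Corollary~\ref{cor:tau} and \S\ref{sec:hecke}. On $M^\lambda\otimes x_{\{d-s+1,\dots,d\}}$, the elements $e,\tau_1,\dots,\tau_{d-s-1}$ act as they do on $M^{(\lambda,\emptyset)}$. The eigenvalues of $\LL_1,\dots,\LL_{d-s}$ then show that $\lambda\subseteq\lambda'$. By \eqref{eq:JM}, $\LL_1,\dots,\LL_s$ kill $M^\lambda\otimes x_{\{1,\dots,s\}}$, so $s'\ge s$. Since $|\lambda'|+s'=d$, we get $(\lambda',s')=(\lambda,s)$. This is \eqref{eq:GR}.

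Finally, Proposition~\ref{prop:D} identifies $MV_{n|m,d}$ with $\bigoplus_s\Mat_{[n]_s\times[m]_s}(V_{n|m,d-s})$, where $V_{n|m,r}$ is the ordinary Howe bimodule. The latter is an idempotent truncation of $U(\max(n,m),r)=\bigoplus_\lambda L_\lambda\otimes L_\lambda^*$. It is therefore the sum of the $L^{(n)}_\lambda\otimes(L^{(m)}_\lambda)^*$ over the partitions of $r$ with at most $\min(n,m)$ parts. Corollary~\ref{cor:rho}, applied on both sides, finishes the proof.\qed

\section{Proof of Theorem~\ref{thm:MU}}\label{sec:MU}

Assume that $v$ and $v^4-1$ are invertible. We build the matrix units of $\End(W_s)$ inside $MU(n)$, following the pattern of Corollary~\ref{cor:gen}. An idempotent $p$ defines a $\ZZ$-grading of $MU(n)$, in which $pz(1-p)$ has degree $1$, $(1-p)zp$ has degree $-1$, and the centralizer of $p$ has degree $0$. Commuting idempotents define compatible gradings. We repeatedly split relations into homogeneous components.

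\subsection{A sequence of idempotents}
Call an idempotent $p$ \emph{admissible at $h$} if it is fixed by $\star$, commutes with all $k_i$ and with $e_j,f_j$ for $j>h$, and, when $h<n$, the element $\ell'=1-p$ satisfies
\begin{equation}\label{eq:adm}
\ell'e_hp=0,\qquad (v+v^{-1})e_h\ell'e_h=v^{-1}e_h^2\ell'+v\ell'e_h^2.
\end{equation}
Thus $1-\ell$ is admissible at $1$. Let $p$ be admissible at $h<n$. Dropping the index $h$, put
\[
\psi=pe\ell',\qquad\phi=\ell'fp=\psi^\star,\qquad\bar e=e-\psi,\qquad\bar f=f-\phi,\qquad\eta=vk\phi=v^{-1}\phi k.
\]
The elements $\bar e$ and $\bar f$ commute with $p$.

\begin{lemma}\label{lem:rank1}
We have $\bar e\psi=v^2\psi\bar e$, $\psi\eta\psi=\psi$ and $\eta\psi\eta=\eta$. The idempotents $x=\psi\eta$ and $y=\eta\psi$ commute with $\bar e$ and $\bar f$. The element $p'=p-x+y$ is an idempotent, admissible at $h+1$, with $x=p(1-p')$ and $y=(1-p)p'$.
\end{lemma}

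\begin{proof}
The degree $1$ part of the second relation in \eqref{eq:adm} is $(v+v^{-1})\psi\bar e=v^{-1}(\bar e\psi+\psi\bar e)$. This gives $\bar e\psi=v^2\psi\bar e$. The components of $[e,f]=[k]$ are
\[
[\psi,\bar f]=0,\qquad[\bar e,\phi]=0,\qquad C:=[\bar e,\bar f]=[k]-[\psi,\phi].
\]
Hence $C\psi=v^2\psi C$. Since $\psi^2=0$, this reads
\[
(1+v^2)\psi\phi\psi=[k]\psi-v^2\psi[k]=v(1+v^2)k^{-1}\psi.
\]
So $\psi\phi\psi=vk^{-1}\psi$. This identity and its image under $\star$ give $\psi\eta\psi=\psi$ and $\eta\psi\eta=\eta$.

Thus $x=v^{-1}k\psi\phi$ and $y=vk\phi\psi$ are $\star$-fixed idempotents with $x=pxp$ and $y=\ell'y\ell'$. As $\bar e\eta=v^{-2}\eta\bar e$, they commute with $\bar e$, and hence with $\bar f$ by $\star$. Therefore $p'$ is an idempotent, and the formulae for $x$ and $y$ hold. We record that
\begin{equation}\label{eq:C}
[\bar e,\bar f]=[k]-vk^{-1}x+v^{-1}k^{-1}y.
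\end{equation}

Clearly $p'$ commutes with all $k_i$ and with $e_j,f_j$ for $j>h+1$. Suppose $h+1<n$, and put $e'=e_{h+1}$. This element commutes with $p$ and $f$, hence with $\phi$. We have
\[
(1-p')e'p'=xe'(p-x)+(\ell'-y)e'y.
\]
Both terms vanish, because $\phi(p-x)=0$ and $(\ell'-y)\phi=0$.

It remains to show that the linear map $Q(z)=v^{-1}e'^2z-(v+v^{-1})e'ze'+vze'^2$ kills $1-p'=\ell'+x-y$. It kills $\ell'$, which commutes with $e'$. Since $e'k=vke'$, we have
\[
Q(kz)=vk\big(e'^2z-(v+v^{-1})e'ze'+ze'^2\big).
\]
The bracket vanishes for $z=e$ by the Serre relation. Since $e'$ commutes with $p$ and $\phi$, it also vanishes for $z=\psi$, $\psi\phi$ and $\phi\psi$. So $Q(x)=Q(y)=0$.
\end{proof}

Starting from $p_1=1-\ell$, we obtain idempotents $p_1,\dots,p_n$ and elements $\psi_h,\phi_h,\eta_h,\bar e_h,\bar f_h,x_h,y_h$ for $h<n$. For $j\ge i$, the element $p_j$ lies in the subalgebra generated by $p_i$ and the $e_t,f_t,k_t^{\pm1}$ with $t\ge i$. Taking $i=h+1$ shows that $p_h$ commutes with $p_j$ for all $j>h$.

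\begin{lemma}\label{lem:rank2}
If $j\ne h,h+1$, then $p_j$ commutes with $e_h$ and $f_h$. If $|h-j|=1$, then $\bar e_h\psi_j=v^{-1}\psi_j\bar e_h$.
\end{lemma}

\begin{proof}
We write the indices $h,h+1,h+2$ as $1,2,3$. For the grading by $(p_1,p_2)$, the elements $\psi_1$ and $\psi_2$ have degrees $(1,-1)$ and $(0,1)$, the elements $\phi_1$ and $\phi_2$ have the opposite degrees, and the barred elements have degree $0$. Splitting $[e_1,f_2]=0=[e_2,f_1]$ gives
\[
[\psi_1,\bar f_2]=[\bar e_1,\phi_2]=[\bar e_2,\phi_1]=0.
\]
In particular $\bar e_2\eta_1=v\eta_1\bar e_2$. Multiply this by $\psi_1$ on both sides. Since $\bar e_2$ commutes with $x_1$ and $y_1$, we get
\begin{equation}\label{eq:21}
\psi_1\bar e_2=v\bar e_2\psi_1.
\end{equation}

Put $z=v\bar e_1\psi_2-\psi_2\bar e_1$. It commutes with $p_1$ and satisfies $z=p_2z(1-p_2)$. Using $\bar e_1\psi_1=v^2\psi_1\bar e_1$, the degree $(1,0)$ part of $e_1^2e_2-(v+v^{-1})e_1e_2e_1+e_2e_1^2=0$ becomes
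\[
(v+v^{-1})(\psi_1z-v^{-1}z\psi_1)=0.
\]
Left multiplication by $p_2$ kills $\psi_1z$ and fixes $z\psi_1$, so both are zero. Hence $(1-p_1)z=y_1z=0$ and $zp_1=zx_1=0$, and so $z=0$. With \eqref{eq:21}, this proves the second assertion.

We now have $\bar e_1\psi_2=v^{-1}\psi_2\bar e_1$ and $\bar e_1\eta_2=v\eta_2\bar e_1$. So $\bar e_1$ commutes with $x_2$ and $y_2$, and hence with $p_3$. Next, \eqref{eq:21} gives $\psi_1[\bar e_2,\bar f_2]=v[\bar e_2,\bar f_2]\psi_1$. Substitute \eqref{eq:C}, and use $\psi_1k_2=vk_2\psi_1$ and $\psi_1y_2=0=x_2\psi_1$. The result is
\[
k_2^{-1}(\psi_1-\psi_1x_2-y_2\psi_1)=0.
\]
Since $p_3\psi_1=y_2\psi_1$ and $\psi_1p_3=\psi_1-\psi_1x_2$, the idempotent $p_3$ commutes with $\psi_1$, and hence with $e_1$.

Returning to the original indices, $e_h$ commutes with $p_{h+2}$ and with $e_t,f_t,k_t$ for $t\ge h+2$. So it commutes with every $p_j$, $j\ge h+2$. The case $j<h$ is part of admissibility. Apply $\star$ to obtain the statement for $f_h$.
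\end{proof}

\subsection{Proof of part (1)}
For $I\subseteq\{1,\dots,n\}$ put $1_I=\prod_{i\in I}p_i\prod_{i\notin I}(1-p_i)$. These are orthogonal idempotents with sum $1$. By Lemmas~\ref{lem:rank1} and~\ref{lem:rank2}, in the $\ZZ^n$-grading by all the $p_i$ the elements $\psi_h$ and $\phi_h$ have degrees $\pm(\eps_h-\eps_{h+1})$, while $\bar e_h,\bar f_h,k_h$ have degree $0$. Splitting the relations of $U$ and using the two lemmas, we find for all $h,j$ that
\begin{equation}\label{eq:comm}
\bar e_h\psi_j=v^{c_{hj}}\psi_j\bar e_h,\qquad\bar f_h\psi_j=\psi_j\bar f_h,\qquad\psi_h\psi_j=\psi_j\psi_h\quad(|h-j|>1).
\end{equation}
We also find that the $\bar e_h$ and the $\bar f_h$ satisfy the Serre relations, and that $[\bar e_h,\bar f_j]=0$ for $h\ne j$.

Call $h$ a \emph{move} of $J$ if $h\notin J$ and $h+1\in J$. In that case $\psi_h1_J$ and $\eta_h1_{s_hJ}$ are mutually inverse, in the sense that their two products are $1_J$ and $1_{s_hJ}$. Otherwise $\psi_h1_J=0$. Every maximal sequence of moves $h_1,\dots,h_r$ starting at $J\in[n]_s$ ends at $\{1,\dots,s\}$. The product $t_J=\psi_{h_r}\cdots\psi_{h_1}1_J$ does not depend on the sequence. This follows by induction on $\sum_{j\in J}j$: two distinct moves of $J$ differ by more than $1$, each remains a move after the other, and they commute by \eqref{eq:comm}.

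Let $t_J'=1_J\eta_{h_1}\cdots\eta_{h_r}$. The elements $t'_It_J$ with $|I|=|J|$ form a full system of matrix units. They define a unital homomorphism $\bigoplus_s\End(W_s)\to MU(n)$, which sends the operators $e_h,f_h,\ell$ to $\psi_h,\eta_h,1-p_1$.

Now put
\[
\kappa_h=\sum_Iv^{\delta(h\in I)-\delta(h+1\in I)}1_I,\qquad E_h=\bar e_h\kappa_h^{-1},\qquad F_h=\bar f_h,\qquad K_h=k_h\kappa_h^{-1}.
\]
Since $\kappa_h\psi_j=v^{c_{hj}}\psi_j\kappa_h$, the elements $E_h,F_h,K_h$ commute with all $p_j$ and $\psi_j$. They therefore commute with the inverses $\eta_j$, and with all matrix units.

They also satisfy the relations of $U$. Only $[E_h,F_h]=[K_h]$ remains to be checked. On the idempotents $x_h$, $y_h$ and $1-x_h-y_h$, the element $\kappa_h$ equals $v$, $v^{-1}$ and $1$. So the relation follows from \eqref{eq:C} and the identities
\[
v^{-1}\big([vK]-K^{-1}\big)=[K]=v\big([v^{-1}K]+K^{-1}\big).
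\]

We have obtained a homomorphism $\Psi:\bigoplus_sU\otimes\End(W_s)\to MU(n)$. The equalities
\[
e_h=\psi_h+E_h\kappa_h,\qquad f_h=F_h+K_h^{-1}\eta_h,\qquad k_h=K_h\kappa_h,\qquad\ell=1-p_1
\]
show that $\Psi\rho$ is the identity.

Conversely, let $\pi_h$ be the projection onto the $u_I$ with $h\in I$, and suppose $\rho(p_h)=1\otimes\pi_h$. This holds for $h=1$. By \eqref{eq:rho}, $\rho$ sends $\psi_h,\eta_h,\bar e_h,\bar f_h$ to $1\otimes e_h$, $1\otimes f_h$, $e_h\otimes k_h$, $f_h\otimes1$. Hence $\rho(p_{h+1})=1\otimes\pi_{h+1}$. By induction these formulae hold for all $h$, and so $\rho\Psi$ is the identity.\qed

\subsection{Proof of part (2)}
Let $B$ be the quotient of $MU(n)$ by the stated elements. They vanish in $MU(n,d)$, because $\ell_11_\mu=1_\mu$ when $\mu_1=0$. Over $K$, the elements $1_\mu$ are polynomials in the $k_h$, and $\sE_h^r=(r)_q!\,\sE_h^{(r)}$, and similarly for $\sF_h$. So $B$ surjects onto $MU(n,d)$ by Corollary~\ref{cor:gen}.

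By part (1), $B=\bigoplus_s\bar U_s\otimes\End(W_s)$ for certain quotients $\bar U_s$ of $U$. In $\bar U_s$, each $k_h$ is killed by a polynomial whose roots are powers of $v$. Each PBW root vector multiplies the eigenvalues of some $k_h$ by a nontrivial power of $v$, so it is nilpotent in $\bar U_s$. By the PBW theorem and complete reducibility \cite{Jan}, $\bar U_s$ is finite dimensional and semisimple. Thus $B$ is semisimple, and its simple modules have the form $L_\lambda\otimes W_s$.

Take such a simple module. By the first family of relations, each of its weights is congruent modulo $(1^n)$ to an element of $\Lambda(n,d)$. So we may normalize $\lambda\in\ZZ^n$ to have sum $d-s$, and then $\nu+\eps_I\in\Lambda(n,d)$ for every weight $\nu$ of $L_\lambda$ and every $I\in[n]_s$. Choose $\nu$ with $\nu_1=\lambda_n$. If $s<n$, taking $1\notin I$ gives $\lambda_n\ge0$. If $s=n$, then $\ell$ acts by zero, and the second family of relations forces $\nu_1+1>0$. Again $\lambda_n\ge0$.

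Hence $(\lambda,1^s)\in M\Lambda_{n,d}$. By Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:rho}, the module $L_\lambda\otimes W_s$ factors through $MU(n,d)$. The kernel of $B\to MU(n,d)$ therefore kills every simple module of the semisimple algebra $B$, and so it is zero.\qed

\begin{thebibliography}{CLWY}

\bibitem[BLM]{BLM} A.~A. Beilinson, G. Lusztig and R. MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. 61 (1990), 655--677.

\bibitem[BZ]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

\bibitem[CC]{CC} H. Chen and J. Chen, \emph{Presenting mirabolic quantum Schur algebras $\mathcal{MS}_v(2,d)$}, arXiv:2609.08353.

\bibitem[CLWY]{CLWY} J. Chen, Y. Liu, J. Wan and X. Yu, \emph{Cellular bases of mirabolic Hecke algebras}, arXiv:2610.25268.

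\bibitem[DJ]{DJ} R. Dipper and G. James, \emph{The $q$-Schur algebra}, Proc. London Math. Soc. 59 (1989), 23--50; \emph{$q$-tensor space and $q$-Weyl modules}, Trans. Amer. Math. Soc. 327 (1991), 251--282.

\bibitem[DG]{DG} S. Doty and A. Giaquinto, \emph{Presenting Schur algebras}, Int. Math. Res. Not. (2002), 1907--1944.

\bibitem[DPS]{DPS} J. Du, B. Parshall and L. Scott, \emph{Quantum Weyl reciprocity and tilting modules}, Comm. Math. Phys. 195 (1998), 321--352.

\bibitem[FMZ]{FMZ} Z. Fan, H. Ma and Z. Zhang, \emph{Mirabolic Howe duality}, arXiv:2412.04136.

\bibitem[FZM]{FZM} Z. Fan, Z. Zhang and H. Ma, \emph{Geometric approach to mirabolic Schur--Weyl duality of type A}, arXiv:2404.05594.

\bibitem[GR1]{GR1} P. Goyal and D. Rosso, \emph{Representation theory of mirabolic quantum $\mathfrak{sl}_n$}, arXiv:2510.07469.

\bibitem[GR2]{GR2} P. Goyal and D. Rosso, \emph{Combinatorial description of the mirabolic quantum Schur--Weyl duality}, arXiv:2610.35943.

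\bibitem[GL]{GL} I. Grojnowski and G. Lusztig, \emph{On bases of irreducible representations of quantum $GL_n$}, Contemp. Math. 139 (1992), 167--174.

\bibitem[H\"a]{Ha} M. H\"arterich, \emph{Murphy bases of generalized Temperley--Lieb algebras}, Arch. Math. 72 (1999), 337--345.

\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem[Jim]{J86} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986), 247--252.

\bibitem[JL]{JL} N. Jing and N. Liu, \emph{Quantum super Schur--Weyl duality and character formulas for mirabolic Hecke algebras}, arXiv:2610.11101.

\bibitem[MWZ]{MWZ} P. Magyar, J. Weyman and A. Zelevinsky, \emph{Multiple flag varieties of finite type}, Adv. Math. 141 (1999), 97--118.

\bibitem[NR]{New} \emph{A new realization of mirabolic Hecke algebra}, preprint, arXiv:2612.10193.

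\bibitem[Pa]{Pa} R. Paget, \emph{Representation theory of $q$-rook monoid algebras}, J. Algebraic Combin. 24 (2006), 239--252.

\bibitem[PW]{PW} B. Parshall and J.-P. Wang, \emph{Quantum linear groups}, Mem. Amer. Math. Soc. 89 (1991), no.~439.

\bibitem[R1]{R14} D. Rosso, \emph{The mirabolic Hecke algebra}, J. Algebra 405 (2014), 179--212.

\bibitem[R2]{R15} D. Rosso, \emph{Mirabolic quantum $\mathfrak{sl}_2$}, Transform. Groups 23 (2018), 217--255.

\bibitem[Wan]{Wan} J. Wan, \emph{Mirabolic Hecke algebras, Schur--Weyl duality and Frobenius character formulas}, arXiv:2603.00603.

\bibitem[Zel]{Zel} A.~V. Zelevinsky, \emph{Representations of finite classical groups: a Hopf algebra approach}, Lecture Notes in Math. 869, Springer, 1981.

\end{thebibliography}

\end{document}
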